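\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\ido}{\mathrm I\Delta_0}
\newcommand{\bsi}{\mathrm B\Sigma_1}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\linh}{\mathrm{LinH}}
\newcommand{\TIME}{\textrm{-}\mathrm{TIME}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Line}{\mathrm{Line}}
\DeclareMathOperator{\slog}{slog}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\title{Collection from the failure of exponentiation\\ and a single axiom about an oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $\Pi_1$ sentence $\pi$ about a new predicate $\alpha$, true of a computable set, such that $\ido(\alpha)+\pi+\neg\Exp$ proves the whole collection scheme $\bsi(\alpha)$. This proves a conjecture of Ko{\l}odziejczyk, with one axiom in place of a recursive set of axioms.

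Relative to the same set, for every $k$ the linear-time hierarchy contains $\Sigma_k$ time for some fractional-exponential time bound. We also determine exactly which sequences of fractional iterates of $2^n$ can serve as these bounds relative to an oracle.
\end{abstract}

Wilkie and Paris \cite{wp} asked a question that remains unanswered:
\begin{equation}\tag{$\star$}
\textrm{Is $\bsi$ a consequence of $\ido+\neg\Exp$?}
\end{equation}
The theory $\ido$ is arithmetic with induction for bounded formulas, $\Exp$ says that $2^x$ always exists, and $\bsi$ consists of the universal closures of
\[\forall x\le u\,\exists y\,\theta(x,y,p)\ \Rightarrow\ \exists z\,\forall x\le u\,\exists y\le z\,\theta(x,y,p)\]
for bounded $\theta$. The answer is believed to be no, but this has only been derived from unproved hypotheses, such as the collapse of the polynomial hierarchy; see \cite{wp,akp}.

Ko{\l}odziejczyk \cite{k} proposed an explanation. Call a function \emph{fractional-exponential} if it is $O(2^n)$ and some finite iterate of it is at least $2^n$, and let $\linh$ be the linear-time hierarchy. He showed that $\bsi$ follows from $\neg\Exp$ and the true $\Pi_1$ sentences under a time-constructible version of the hypothesis
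\begin{equation}\tag{$\spadesuit$}
\textrm{for each $k$, }\ \Sigma_k\TIME(f^{O(1)})\subseteq\linh\ \textrm{ for some fractional-exponential $f$.}
\end{equation}
He asked for an oracle relative to which $(\spadesuit)$ holds. He also conjectured that some consistent recursively axiomatized $\Pi_1(\alpha)$ extension of $\ido(\alpha)$ proves $\bsi(\alpha)$ from $\neg\Exp$, which would mean that a negative answer to $(\star)$ has no relativizing proof.

As far as we know, the best result in this direction is the one in \cite[Section 4]{k}. It treats finite fragments of $\bsi(\alpha)$, with a different theory for each fragment. The oracles behind it put one level of the exponential hierarchy inside $\linh$. They therefore make $\linh$ collapse, and $(\spadesuit)$ is false relative to each of them.

We prove the conjecture in a stronger form and construct the requested oracle.

\begin{theorem}\label{thm:main}
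There are a $\Pi_1(\alpha)$ sentence $\pi$ and a computable set $A$ such that $(\N,A)\models\pi$ and
\[\ido(\alpha)+\pi+\neg\Exp\ \vdash\ \bsi(\alpha).\]
Moreover, $(\spadesuit)$ holds relative to $A$. In particular, $\mathrm{PH}^A=\linh^A$.
\end{theorem}

The displayed theory is consistent: it holds in the cut $a^{\N}$, for nonstandard $a$ in an elementary extension of $(\N,A)$. By \cite[Section 4]{k}, $\neg\Exp$ cannot be omitted. Nor can $\pi$. Indeed, take a countable model of $\ido$ of the form $a^\N$, enumerate $[0,a]$ as $x_0,x_1,\dots$, and let $\alpha=\{\langle x_n,a^n\rangle:n\in\N\}$. Bounded parts of $\alpha$ are finite, so $\ido(\alpha)$ holds, but collection fails.

The construction also gives the exact range of time bounds in $(\spadesuit)$. Here $\exp_r$ is the $r$-th fractional iterate of $2^n$, defined in Section 1.

\begin{theorem}\label{thm:rates}
Let $r_1\ge r_2\ge\cdots$ be positive reals. There is an oracle $A$ with $\Sigma_k\TIME^A(\exp_{r_k})\subseteq\linh^A$ for all $k$ if and only if $r_1<1$ and $r_k\to0$.
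\end{theorem}

The oracle has infinitely many layers. Each stores answers to questions about the oracle itself, hidden under more alternations than the questions use. The assertions that these answers are right have unbounded quantifier complexity. To derive them from one axiom, we store certificates for them in further layers. The certificates must be locally checkable and yet hidden. The main new ingredient is an encoding of sets of clauses which keeps the clauses short, is sound in $\ido(\alpha)$, and costs an observer one alternation.

The plan of applying switching lemmas and then coding answers at places not yet queried comes from \cite{k}, which builds on H{\aa}stad \cite{hastad} and Heller \cite{heller}. The link between collection and search problems appears in work of Cord\'on-Franco, Fern\'andez-Margarit and Lara-Mart\'in \cite{cfl}. Our encodings borrow from the iteration principle \cite{bk} and from coloured local search \cite{kst}. The counting argument in Section 5 is a variant of Razborov's, as presented in \cite{thapen}.

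Section 1 fixes notation. Section 2 derives both theorems from a lemma about oracles. Section 3 describes the encodings, and Section 4 proves the lemma, apart from a switching lemma which is left to Section 5. Section 6 says what remains open.

\section{Preliminaries}

Logarithms are binary, $|x|$ is the length of $x$, and tuples are coded by a polynomial pairing function. We use the standard $\Delta_0$ definitions of the graph of exponentiation, of the bit predicate and of sequence coding, whose basic properties are provable in $\ido$ \cite[Chapter V]{hp}. Relations that are $\Delta_0(\alpha)$-definable in $(\N,A)$ belong to $\linh^A$ \cite{wrathall}.

Define an increasing bijection $\slog$ of $[0,\infty)$ by $\slog x=x$ on $[0,1]$ and $\slog 2^x=\slog x+1$. Put $\exp_r(x)=\slog^{-1}(\slog x+r)$. Then $\exp_1(x)=2^x$ and $\exp_r\circ\exp_s=\exp_{r+s}$. For fixed rational $r\le1$, we can approximate $\exp_r(n)$ within $1$ in time polynomial in $n$, by evaluating $O(\log^*n)$ logarithms and exponentials to $O(n)$ bits.

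A non-decreasing computable function $w$ with $w(n)\ge n$ has \emph{order $r$} if, for every rational $\epsilon>0$, we have $w(n)\le\exp_{r+\epsilon}(n)$ from a point computable from $\epsilon$ onwards. Orders add under composition. Quasipolynomial functions $2^{(\log n)^c}$ have order $0$. To see this, note that $\slog$ is $2$-Lipschitz, and that the fourfold logarithms of $n$ and $2^{(\log n)^c}$ differ by $o(1)$. Consequently, a function of order less than $1$ is at most $2^{n-1}$ from a computable point onwards.

A \emph{formula of depth $d$ and width $w$} is built from decision trees of height at most $w$ by $d$ levels of conjunctions and disjunctions of fan-in at most $2^w$. Thus a formula of depth $0$ is a tree. A gate at the bottom level is a DNF of width $w$, that is, one whose terms have at most $w$ literals, or the negation of such a DNF.

A \emph{rank} is a power of two greater than $1$. A \emph{system of rank $m$} is a finite set of clauses in some \emph{internal} variables and in \emph{external} variables $\alpha(x)$ with $|x|\le m/2$. Its \emph{width} is the greatest length of a clause, and its \emph{size} is the total number of clauses and variables. A family $(\Phi_m)$ of sets of clauses is \emph{uniform} if the clauses and variables of $\Phi_m$ are numbered below $2^{O(m)}$, and the relations describing $\Phi_m$ are $\Delta_0$, without $\alpha$, in these numbers and $2^m$.

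\section{The main theorems}

We begin by describing what can be stored in the oracle.

\begin{definition}
A \emph{layer} of rational order $\rho\ge0$ and depth $k$ consists of the following computable data.
\begin{enumerate}[(i)]
\item For each rank $m$, a set of \emph{tasks}, numbered below $2^m$. An \emph{answer} to such a task is a number below $2^m$.
\item A function $f$ of order $\rho$ whose values are ranks. The \emph{horizons} of a task of rank $m$ are the powers of two $R$ with $m/2\le R\le f(m)$. For each task, answer and horizon $R$ there is a \emph{test}, which is a formula of depth $k$ and width $O(R)$ in the variables $\alpha(y)$, $|y|\le R$. For every oracle and every task, some answer must pass all its tests.
\item A uniform family of systems $\Psi_m$ of width $3$, whose internal variables are the bits of the answers to the tasks of rank $m$.
\end{enumerate}
Tests that we leave unspecified are true, and systems that we leave unspecified are empty.
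\end{definition}

Consider a sequence of layers whose orders satisfy $\sum_i\rho_i<1$. In Section 4 we attach three objects to layer $i$:
\begin{itemize}
\item a starting rank $n_i$;
\item a uniform family $(\Phi_{i,m})_{m\ge n_i}$ of sets of clauses in oracle bits;
\item a $\Delta_0(\alpha)$ formula defining the bits of a \emph{decoded answer} to each task of rank $m\ge n_i$, with $2^m$ as a parameter.
\end{itemize}
They are computed from the first $i$ layers, so later layers may be defined in terms of them.

An oracle is \emph{$R$-correct} for layer $i$ if the decoded answers of ranks between $n_i$ and $R$ pass their tests of horizon at most $R$. The sequence is \emph{admissible} if the following holds for all $i$ and $m\ge n_i$. Whenever an oracle is $(m/2)$-correct for all layers before $i$, any answers to the rank $m$ tasks of layer $i$ that pass their tests of horizon $m/2$ satisfy $\Psi_{i,m}$.

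\begin{lemma}\label{lem:oracle}
\begin{enumerate}[(a)]
\item For each $i$, $\ido(\alpha)$ proves: if $m\ge n_i$ is a rank, $2^m$ exists and $\alpha$ satisfies $\Phi_{i,m}$, then the decoded answers satisfy $\Psi_{i,m}$.
\item For every admissible sequence and every set $\beta$, there is an oracle $A$ with $\{x:\langle0,x\rangle\in A\}=\beta$ which satisfies all $\Phi_{i,m}$ and whose decoded answers pass all their tests. If the sequence and $\beta$ are computable, so is $A$.
\end{enumerate}
\end{lemma}

For the rest of this section we assume the lemma. The simplest layer is the \emph{machine layer} for $K$ and $\rho>0$. Choose a rank-valued $f\ge\exp_\rho$ of order $\rho$. The tasks of rank $m$ are the strings $1^e0x10\dots0$ of length $m$. The test of horizon $f(m)$ says that the last bit of the answer tells whether the $e$-th $\Sigma_K$ oracle machine accepts $x$ within $f(m)$ steps. We can always take $m=O(|x|+e+1)$. So if the decoded answers pass their tests, then
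\begin{equation}\label{eq:machine}
\Sigma_K\TIME^A(\exp_r)\subseteq\linh^A\qquad\textrm{for all }r<\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Suppose that $r_1<1$ and $r_k\to0$. Choose integers $0=K_0<K_1<\cdots$ and rationals $\rho_j>r_{K_{j-1}+1}$ with $\sum_j\rho_j<1$. Apply Lemma \ref{lem:oracle} to the machine layers for $K_j$ and $\rho_j$, and use \eqref{eq:machine}.

The converse follows the padding argument in \cite[Section 3]{k}. Suppose that all the containments hold. If $\mathrm{DTIME}^A(2^n)\subseteq\linh^A$, then $\linh^A$ contains a set that is hard for $\mathrm{DTIME}^A(2^{O(n)})$ under linear-time reductions. Hence $\linh^A=\Sigma_d\TIME^A(O(n))$ for some $d$. By diagonalization, this contradicts $\Sigma_{d+1}\TIME^A(n^3)\subseteq\linh^A$. Thus $\mathrm{DTIME}^A(2^n)\not\subseteq\linh^A$, and $r_1<1$.

Put $H(t)=\bigcup_k\Sigma_k\TIME^A(\exp_t)$. If $r_k\not\to0$, then $H(2/\nu)\subseteq\linh^A$ for some integer $\nu\ge2$. Padding inputs to length about $\exp_t(n)$ gives $H(t+2/\nu)\subseteq H(t+1/\nu)$ for rational $t\in[0,1]$. By iteration $H(1)\subseteq\linh^A$, which we have just excluded.
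\end{proof}

The next lemma is a routine use of partial truth definitions.

\begin{lemma}\label{lem:one}
Let $\Gamma$ be a recursively enumerable set of sentences $\forall\bar x\,\exists y\le t(\bar x)\,\chi(\bar x,y)$, with $\chi$ open in the language containing $\alpha$. There is a $\Pi_1(\alpha)$ sentence $\pi$, true in every $(\N,A)\models\Gamma$, such that $\ido(\alpha)+\pi\vdash\Gamma$.
\end{lemma}

\begin{proof}
An \emph{evaluation} of a term or open formula at given arguments is the sequence of values of its subterms and subformulas. Being an evaluation is a $\Delta_0(\alpha)$ property.

Let $\pi$ say the following for every $b$. Suppose that below $b$ there are a computation enumerating a sentence into $\Gamma$, a tuple $\bar x$, an evaluation of the bound $t(\bar x)$ of that sentence with value $u$, and evaluations of its matrix $\chi(\bar x,y)$ for all $y\le u$. Then one of these evaluations of the matrix has value true.

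This holds in $(\N,A)$ if $\Gamma$ does. For each standard member of $\Gamma$, $\ido(\alpha)$ proves that evaluations exist, are correct, and are polynomially bounded in the arguments. So the member follows from $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enumerate the $\Delta_0(\alpha)$ formulas $\theta(x,y,p)$. For the $j$-th formula, put $\nu=2^{j+2}$ and use three layers: the machine layer for $j$ and $1/\nu$, a search layer of order $1/\nu$, and a certificate layer of order $0$. The sum of all orders is $1/2$.

\step{The search layer}
Take a power of two $c$ such that, for $n\ge1$, evaluating $\theta$ at arguments below $2^n$ involves only numbers below $2^{cn}$. Choose a rank-valued $f\ge c\exp_{1/\nu}$ of order $1/\nu$. The tasks of rank $m\ge2c$ are the pairs $u,p<2^{m/2c}$. The test of horizon $R$ for an answer $x$ says that $x\le u$ and
\[\forall z<2^{R/c}\,\bigl[\exists y\le z\,\theta(x,y,p)\Rightarrow\forall x'\le u\,\exists y\le z\,\theta(x',y,p)\bigr].\]
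An $x\le u$ with no witness $y$ passes all these tests. If there is no such $x$, then an $x\le u$ whose least witness is largest passes them.

Let $i$ be the number of this layer. For $z\ge u,p$, let $m(z)$ be the least rank that is at least $\max(n_i,2c,2c|z|)$. Let $g(z,u,p)$ be the decoded answer to $(u,p)$ at rank $m(z)$ if that is at most $u$, and $0$ otherwise. The graph of $g$ is $\Delta_0(\alpha)$, and $\ido(\alpha)$ proves that $g$ is total. Let $\psi(z)$ be the $\Delta_0(\alpha)$ formula saying that, whenever $u,p\le z_0\le\dots\le z_\nu=z$,
\[\bigwedge_{t<\nu}\exists y\le z_{t+1}\,\theta(g(z_t,u,p),y,p)\ \Rightarrow\ \bigl[\forall x\le u\,\exists y\le z\,\theta(x,y,p)\bigr]\vee z_0\le|z|.\]

Over $\ido(\alpha)+\neg\Exp$, the sentence $\forall z\,\psi(z)$ implies collection for $\theta$. Indeed, assume $\forall x\le u\,\exists y\,\theta$, and take $z_0\ge u,p$ such that $2^{z_0}$ does not exist. Choose $z_1,\dots,z_\nu$ successively to satisfy the antecedent. Since $z_0\le|z_\nu|$ is impossible, $z_\nu$ is the required bound.

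We claim that $\psi(z)$ holds in any oracle that is $R$-correct for the search layer, provided $R$ is at least a suitable constant times $|z|+1$. Suppose that the antecedent holds and the first disjunct fails. Fix $t<\nu$, put $m=m(z_t)$, and let $R'$ be the least power of two that is at least $\max(m/2,c|z_{t+1}|)$. If $R'\le f(m)$, the test of horizon $R'$ yields the first disjunct. Hence $c|z_{t+1}|>f(m)$, and so $|z_{t+1}|\ge\exp_{1/\nu}(|z_t|)$. These $\nu$ inequalities give $|z|\ge2^{|z_0|}>z_0$, as claimed.

\step{The certificate layer}
Let $c'$ be a large power of two. For $m\ge c'$, take the usual constant-depth circuit for $\forall z<2^{m/c'}\psi(z)$, and replace each large gate by a chain of binary gates. If $c'$ is large enough, there are at most $2^m$ gates, the inputs are variables $\alpha(x)$ with $|x|\le m/2$, and the output is true for every oracle that is $(m/2)$-correct for the search layer.

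The tasks of rank $m$ are the gates, and $f(m)$ is the least rank that is at least $m$. The test of horizon $m/2$ says that the last bit of the answer is the value of the gate. Each gate is equivalent to a formula of constant depth and width $O(m)$, so this is a legitimate test. The system $\Psi_m$ says that these last bits obey the binary gates and that the output is true. By the choice of $c'$, our sequence of layers is admissible.

By induction along the chains, $\ido(\alpha)$ proves that if the decoded answers satisfy $\Psi_m$, then $\psi(z)$ holds for all $z<2^{m/c'}$. Every $z$ is covered by a rank $m=O(|z|+1)$, and $2^m$ exists for such $m$. Let $\sigma_i$ be the sentence saying that $\alpha$ satisfies $\Phi_{i,m}$ whenever $m\ge n_i$ and $2^m$ exists. Lemma \ref{lem:oracle}(a) now gives
\[\ido(\alpha)+\{\sigma_i:i\ge1\}+\neg\Exp\vdash\bsi(\alpha).\]

\step{The axiom}
Enumerate the $\Delta_0$ formulas without $\alpha$ as $\varphi_e$, and let $\beta=\{\langle e,\bar x\rangle:\N\models\varphi_e(\bar x)\}$. Write $\varphi_e^*(\bar x)$ for $\alpha(\langle0,\langle e,\bar x\rangle\rangle)$. Let $\Gamma$ contain the Tarski conditions for the predicates $\varphi_e^*$, which together imply $\varphi_e^*\Leftrightarrow\varphi_e$ for each $e$. Also put into $\Gamma$ each $\sigma_i$, with the $\Delta_0$ formulas describing $\Phi_{i,m}$ replaced by their starred versions.

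All these sentences can be written in the form required by Lemma \ref{lem:one}. For $\sigma_i$, the bounded existential quantifier selects a true literal of a clause. Let $\pi$ be given by that lemma, and let $A$ be given by Lemma \ref{lem:oracle}(b). Then $(\N,A)\models\pi$, and $\ido(\alpha)+\pi$ proves every $\sigma_i$. Finally, $(\spadesuit)$ for $A$ follows from \eqref{eq:machine}, with $f=\lceil\exp_{2^{-k-3}}\rceil$.
\end{proof}

\section{Two encodings}

Let $\Phi$ be a system of rank $m$. We define two systems $\Line(\Phi)$ and $\Enc(\Phi)$, with the same rank and external variables. Each comes with a rule for decoding an assignment for $\Phi$, and with \emph{canonical assignments} that encode a given assignment $\zeta$ for $\Phi$.

\step{The system $\Line(\Phi)$}
There are $2^{2m}$ \emph{slots}. Slot $c$ has a flag, the bits of a number $s_c<2^{2m}$, and a copy of the internal variables of $\Phi$. The clauses say that slot $0$ is flagged, and that for each flagged slot $c$ one of the following holds:
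\begin{itemize}
\item $s_c>c$ and slot $s_c$ is flagged;
\item $s_c=c$ and the copy in slot $c$ satisfies $\Phi$.
\end{itemize}
To decode, take the copy in the greatest flagged slot.

A canonical assignment is specified by a \emph{chain} $0=c_0<\dots<c_t$. It flags these slots, sets $s_{c_j}=c_{j+1}$ for $j<t$ and $s_{c_t}=c_t$, and puts $\zeta$ in slot $c_t$. All other variables are $0$.

\step{The system $\Enc(\Phi)$}
Form a grid with a row for each clause number and a column for each variable number, filling unused clause numbers with tautologies. Call its vertices \emph{sites}. Add a pendant edge, ending in a \emph{leaf}, at both ends of each row and column.

We label edges with bits. The \emph{site rule} says that the bottom bit equals the top bit, and that the right bit is $1$ exactly when the left bit is $1$ or the top bit, taken as the value of the column's variable, satisfies the row's clause. So the pair $a$ of left and top bits determines a bit $a[e]$ for each of the four edges $e$ at the site.

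We \emph{prescribe} $0$ on the left pendant edges, $1$ on the right pendant edges, and the value $\alpha(x)$ on the top edge of the column of each external variable $\alpha(x)$. An assignment $\zeta$, together with $\alpha$, determines a labelling $\eta(\zeta)$ which obeys the site rule and the left and top prescriptions. It obeys the right prescriptions exactly when $\Phi$ is satisfied. Each bit of $\eta(\zeta)$ depends on a single variable or on the variables of a single clause.

Put $N=2^{3m}$. Subdivide each edge into $2^m$ \emph{steps}, and call all the resulting vertices \emph{points}. A \emph{cell} is a tuple $\kappa=(e,p,t,b)$, where $p$ is a point of the edge $e$, possibly an endpoint, $0\le t<N$ and $b\in\{0,1\}$. The \emph{basic variables} are:
\begin{itemize}
\item $X(\kappa,y)$ for each cell $\kappa$ and $y<2^m$, where $\kappa$ is called \emph{filled} if one of these is true and \emph{empty} otherwise;
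\item the bits of a \emph{shift} $\delta\in[-N,N)$ for each step;
\item the bits of a \emph{label} $a(p,t)\in\{0,1\}^2$ for each site $p$ and $t<N$;
\item the bits of a number $t_p<N$ for each left leaf $p$.
\end{itemize}
We impose four conditions.
\begin{enumerate}[(E1)]
\item If a step of $e$ from $p$ to $p'$ has shift $\delta$, then for all integers $t$ and bits $b$, $(e,p,t,b)$ is filled if and only if $(e,p',t+\delta,b)$ is. Tuples with third coordinate outside $[0,N)$ count as filled.
\item Let $e,e'$ be edges at a site $p$, and let $a=a(p,t)$. Then $(e,p,t,1-a[e])$ is filled. If $(e,p,t,a[e])$ is filled, so is $(e',p,t,a[e'])$.
\item If $e$ has leaf $p$ and prescribed bit $b$, then all cells $(e,p,t,1-b)$ are filled.
\item If $e$ has left leaf $p$, then $(e,p,t_p,0)$ is empty.
\end{enumerate}
Condition (E4) is a set of clauses of width $O(m)$. The others are sets of rules ``if $\gamma$, then $\kappa$ is filled''. Here $\gamma$ is a conjunction of $O(m)$ literals, which may specify a shift, a label, one true $X$-variable or one external variable. For each rule, add the bits of a \emph{pointer} $P<2^m$ and the clauses $\gamma\wedge P=y\Rightarrow X(\kappa,y)$ for $y<2^m$. These clauses and (E4) form $\Enc(\Phi)$.

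To decode an internal variable of $\Phi$, find the lexicographically least $(t,b)$ whose cell at the top leaf of its column is empty, and return $b$.

A canonical assignment is specified by a \emph{seed}. This consists of a number $T_p<N$ for each point, a number $y(\kappa)<2^m$ for each cell, and a default value for each label. For any edge labelling $\eta$ that is $0$ on the left pendant edges, the seed determines the basic variables as follows.
\begin{itemize}
\item The step from $p$ to $p'$ has shift $T_{p'}-T_p$, and $t_p=T_p$ at left leaves.
\item The cells $(e,p,T_p,\eta_e)$ are empty. In any other cell $\kappa$, only $X(\kappa,y(\kappa))$ is true.
\item The label $a(p,T_p)$ is the pair of left and top bits of $\eta$ at $p$. Other labels have their default values.
\end{itemize}
For a fixed seed, each basic variable is thus a constant or a literal in $\eta$. The canonical assignment for $\zeta$ uses $\eta=\eta(\zeta)$. It sets the pointer of a rule to $y(\kappa)$ if $\gamma$ is true, and to $0$ otherwise.

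\begin{lemma}\label{lem:enc}
\begin{enumerate}[(a)]
\item Both encodings preserve uniformity. With absolute constants, $\Enc(\Phi)$ has width $O(m)$, and $\Line$ increases width by $O(m)$.
\item For a uniform family, $\ido(\alpha)$ proves that decoding a $\Delta_0(\alpha)$ assignment satisfying either encoded system gives an assignment satisfying $\Phi$. The decoded assignment is again $\Delta_0(\alpha)$.
\item If $\zeta$ satisfies $\Phi$, its canonical assignments satisfy the encoded systems and decode to $\zeta$.
\item For each literal of $\Enc(\Phi)$ there is a DNF of width $O(m)$ in the basic and external variables which agrees with the literal on all canonical assignments for all $\zeta$ satisfying $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new clauses and variables are explicitly indexed by tuples of boundedly many numbers below $2^{O(m)}$, which gives (a). Part (c) is immediate from the definitions. So is (b) for $\Line$, since the greatest flagged slot must have $s_c=c$.

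For (b) for $\Enc$, let $\Lambda(e,p)$ be the set of pairs $(t,b)$ whose cells are empty. By (E1), the sets at consecutive points of an edge are translates of one another in the first coordinate. By (E2), for each site $p$ there is a set $U$ such that
\[\Lambda(e,p)=\{(t,a(p,t)[e]):t\in U\}\]
for all four edges $e$ at $p$. Starting from (E4), induction along the rows and edges shows that all these sets are nonempty.

The second coordinate of the least element of $\Lambda(e,p)$ is preserved by translation. By induction along $e$, it is a bit $\eta_e$ independent of $p$. At a site, $\eta_e=a(p,\min U)[e]$, so $\eta$ obeys the site rule. By (E3), it obeys the prescriptions. Hence it is constant down each column and changes from $0$ to $1$ somewhere in each row. So every clause has a true literal. All these inductions are on $\Delta_0(\alpha)$ formulas.

In (d), only pointers need an argument. A given bit of a pointer is $1$ exactly when $\gamma\wedge X(\kappa,y)$ holds for some $y$ with that bit equal to $1$. It is $0$ exactly when $\gamma$ fails or $X(\kappa,y)$ holds for some $y$ with that bit equal to $0$.
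\end{proof}

A \emph{random seed} has independent components. The numbers $y(\kappa)$ and the default labels are uniform, and
\[\Pr[T_p=t]=\lambda(1-\lambda)^t\quad(t\ge0),\qquad\lambda=2^{-2m}.\]
The event $T_p\ge N$ has probability at most $e^{-2^m}$. In the next lemma we allow it, storing shifts modulo $2N$ and the numbers $t_p$ modulo $N$. The proof is given in Section 5.

\begin{lemma}\label{lem:switch}
Let $w,s\ge1$. Take finitely many systems $\Enc(\Phi)$, whose ranks $m$ all satisfy $2^m\ge2^{16}w$, with independent random seeds. Let $F$ be a DNF of width $w$ in their basic variables. With probability at least $1-2^{1-s}$, the function of $\eta$ defined by $F$ has a decision tree of height at most $8w^2s$.
\end{lemma}

\section{Construction of the oracle}

This section proves Lemma \ref{lem:oracle}. Let layer $i$ have depth $k_i$. Put $s_i=\rho_1+\dots+\rho_i$, $D_0=0$ and $D_i=D_{i-1}+k_i+4$.

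An \emph{instance} is a pair $(i,m)$ with $m\ge n_i$ a rank. For each instance, start from $\Phi^{D_i}_{i,m}=\Psi_{i,m}$ and define, for $\ell<D_i$,
\[\Phi^\ell_{i,m}=\begin{cases}\Line(\Phi^{\ell+1}_{i,m})&\textrm{if }\ell+1\in\{D_1,D_2,\dots\},\\ \Enc(\Phi^{\ell+1}_{i,m})&\textrm{otherwise.}\end{cases}\]
All these systems have width $O(m)$, with an absolute constant. Obtain $\Phi_{i,m}$ from $\Phi^0_{i,m}$ by storing its $v$-th internal variable at the oracle address $\langle i,2^m,v\rangle$. Decoded answers are defined by composing the $D_i$ decoding rules. Part (a) now follows from Lemma \ref{lem:enc}.

The oracle bit at $\langle i,2^m,v\rangle$ is said to have rank $m$. This is at most the length of its address. The remaining oracle bits are constants: they code $\beta$ at the addresses $\langle0,x\rangle$ and are $0$ elsewhere.

We require that $n_i\ge\max(16,i)$ and that each $\Phi^\ell_{i,m}$ has size at most $2^{m^2-i}$ for $m\ge n_i$. Thus, for each $\ell$, the systems of rank $m$ have total size at most $2^{m^2}$. One more requirement on $n_i$ appears below. All width and height bounds in stages $1,\dots,i$ will be computed from the first $i$ layers and these uniform estimates, without using the actual values $n_j$. So the definition of $n_i$ is not circular.

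\step{The invariant}
Let $D_{i-1}\le\ell<D_i$. The \emph{level $\ell$ variables} are the internal variables of the systems $\Phi^\ell_{j,m}$ with $j\ge i$. An \emph{$\ell$-assignment} gives values to all of them. For $\ell=0,1,\dots$ we define a map from $(\ell+1)$-assignments to $\ell$-assignments. \emph{Stage $i$} consists of the steps from level $D_{i-1}$ to level $D_i$.

A $0$-assignment is an oracle, so every $\ell$-assignment $\zeta$ determines an oracle $A_\zeta$. Call $\zeta$ \emph{$R$-valid} if it satisfies $\Phi^\ell_{j,m}$ for all $j\ge i$ and $m\le R$, with external variables read from $A_\zeta$. Our maps will have two properties.
\begin{enumerate}[(M1)]
\item The values of rank at most $R$ in the image of $\zeta$ depend only on the values of rank at most $R$ in $\zeta$.
\item If $\zeta$ is $R$-valid, so is its image.
\end{enumerate}
The image always consists of canonical assignments, so in valid ranks it decodes correctly.

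Each $\ell$-assignment also determines an \emph{advice string} $J_m$ of each rank $m$. The advice is empty in stage $1$, is inherited from the image at an $\Enc$ step, and is replaced at a $\Line$ step. An \emph{$R$-formula} is a formula in level $\ell$ variables and advice bits of rank at most $R$. It \emph{represents} a boolean function of $\zeta$ if it agrees with that function on all $R$-valid $\zeta$. An $R$-formula of depth $0$ is an \emph{$R$-tree}.

For a task of layer $i$ and one of its horizons $R$, let $Q_R(x)$ say that $x$ passes its tests of horizon at most $R$ in $A_\zeta$. The \emph{targets of rank $R$} are the statements $Q_R(x)$, the bits of the least $x$ satisfying $Q_R$, for all such tasks, and the bits of $J_{2R}$. At level $\ell$ we maintain a function $w$ of order $s_{i-1}$ such that the following hold for every $R$.
\begin{enumerate}[({I}1)]
\item The advice of rank at most $R$ has total length at most $w(R)$. Each oracle bit of rank at most $R$ is represented by an $R$-tree of height at most $w(R)$.
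\item There are at most $2^{w(R)}$ targets of rank $R$. Each is represented by an $R$-formula of depth $D_i-1-\ell$ and width $w(R)$.
\end{enumerate}

Condition (I1) is trivial at level $0$. At the start of stage $i$, the depth allowed in (I2) is $k_i+3$. The targets coming from tasks are formulas of this depth and of width $O(R)$ in oracle bits, and there are $2^{O(R)}$ of them. Substituting the trees from (I1) gives (I2) for these targets, after enlarging $w$. The advice bits will be supplied with formulas of depth $3$ by the preceding stage.

\step{An $\Enc$ step}
Suppose that $\ell+1<D_i$. Given seeds for all instances $(j,m)$ with $j\ge i$, we define the image of an $(\ell+1)$-assignment $\zeta$ by recursion on rank. In rank $m$ take the canonical assignments for $\zeta$. They depend on oracle bits of rank at most $m/2$, which are already determined by (M1) for the earlier maps. Properties (M1) and (M2) follow, the latter from Lemma \ref{lem:enc}(c).

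Fix $R$. In this step, call a bound \emph{moderate} if it is quasipolynomial in $w(R)$. Since $w(R)\ge R$, the bound $w(R)^{O(\log R)}$ is moderate.

For any seeds, a level $\ell$ variable of rank $m$ is a function of $O(m^2)$ level $\ell+1$ variables of rank $m$ and oracle bits of rank at most $m/2$. Alternate this substitution with the trees in (I1). The rank halves each time, so there are at most $\log R$ rounds. This gives (I1) at level $\ell+1$ with a moderate bound. It follows that each bit of $\eta(\zeta)$ of rank at most $R$ is also represented by an $R$-tree of moderate height.

Next fix a value of the advice of rank at most $R$, and a bottom gate in one of the formulas in (I2). Up to negation, the gate is a DNF of width $w(R)$ in level $\ell$ variables. Replace its literals by the DNFs of Lemma \ref{lem:enc}(d), replace external variables by the trees in (I1), and repeat. After at most $\log R$ rounds we obtain a DNF of moderate width $W$ in basic variables. It has the correct value for all $R$-valid $\zeta$ with the given advice, and it does not depend on the seeds now being chosen. There are $2^{O(w(R))}$ such DNFs.

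Call a basic variable \emph{small} if its rank $m$ satisfies $2^m<2^{16}W$. There are at most $B=2^{(16+\log W)^2+1}$ small variables, and $B$ is moderate. Choose the seeds at random, and apply Lemma \ref{lem:switch} to each of our DNFs under each assignment to the small variables. With a suitable $s=B+O(w(R))$, the probability that any application fails is at most $2^{-R-1}$.

If none fails, each bottom gate can be replaced by the following tree. It reads the advice, then at most $B$ bits of $\eta(\zeta)$ to determine the small variables, and then at most $8W^2s$ further bits of $\eta(\zeta)$. This gives an $R$-tree of moderate height at level $\ell+1$. So (I2) holds with depth reduced by one, and the new $w$ still has order $s_{i-1}$.

The probability that some $T_p$ is out of range is at most $\sum_{m\ge16}2^{m^2}e^{-2^m}<1/2$. Condition on all $T_p$ being in range. The failure probability for $R$ is then at most $2^{-R}$, and these bounds sum to less than $1$. So suitable seeds exist.

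If the data are computable, the seeds can be chosen computably. After the conditioning, they are independent and range over finite spaces with rational probabilities. Each failure event is decidable from finitely many seeds, and the sum of the failure probabilities converges effectively. We can therefore fix the seeds one at a time, keeping the conditional expected number of failure events below $1$.

\step{A $\Line$ step}
Now let $\ell=D_i-1$, so that all targets are represented by trees. We can remove advice from these trees and from those in (I1). Indeed, the bits of $J_m$ are targets of rank $m/2$, so an $R$-tree can compute the strings $J_m$, $m\le R$, in increasing order of $m$. This costs at most $w(R)^2$ queries.

For each task of layer $i$, of rank $m\ge n_i$, we define a tree called its \emph{solver}. For every horizon $R$, the solver runs the trees for the bits of the least $x$ satisfying $Q_R$, obtaining a number $x_R$. It then runs the trees for $Q_{R'}(x_R)$ for all horizons $R'\le R$. It outputs $x_R$ for the largest $R$ for which all these last trees accept, or $0$ if there is no such $R$.

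On an $R$-valid assignment, with $R$ a horizon, $R$ itself qualifies. So the output has been accepted by the tree for $Q_R$, which is correct. Thus:
\begin{enumerate}
\item[(S)] On an $R$-valid $\ell$-assignment, the output of each solver passes its tests of horizon at most $R$.
\end{enumerate}
The height of a solver of rank $m$, and the ranks of the variables it reads, are at most $h(m)$ for a function $h$ of order $s_i<1$. Our last requirement on $n_i$ is that $h(m)\le2^{m-1}$ for $m\ge n_i$.

Given a $D_i$-assignment $\zeta$, we build its image by processing the ranks in increasing order. An instance $(j,m')$ with $j\ge i$ is \emph{open} until rank $m'$ has been processed, and \emph{closed} afterwards. The \emph{tip} of an open instance is its least slot in which no variable has yet been queried. Its chain is the sequence of its distinct tips so far.

To process rank $m$, run all solvers of rank $m$ in parallel for $h(m)$ steps. At each step, first collect the queries, then update the tips, and then reply. A query to a closed instance receives the value already assigned. A query to an open instance receives its value in the canonical assignment for the current chain. The queried slot is not the current tip and can never become a tip later. So the reply is independent of the assignment to be encoded, and stays correct as the chain grows.

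Tips always exist. Before an instance of rank $m'\ge n_i$ closes, fewer than $2^{m'+1}h(m')\le2^{2m'}$ queries are made, and for $m'<n_i$ none are made.

After the last step, close each instance $(j,m)$ by giving it the canonical assignment for its chain. Its last slot holds the outputs of the solvers if $j=i$, and the values from $\zeta$ if $j>i$. This defines the image and gives (M1). Each solver's output is its true output on the image.

We prove (M2) by induction on $R$. Let $\zeta$ be $R$-valid, and suppose that its image is $(R/2)$-valid. By (S), the outputs in layer $i$ pass their tests of horizon at most $R/2$. By (M2) and (S) at earlier stages, the same is true in all earlier layers, and their outputs of rank at most $R/2$ are their decoded answers. Hence $A_\zeta$ is $(R/2)$-correct for those layers. By admissibility, the outputs of rank $R$ in layer $i$ satisfy $\Psi_{i,R}$. Lemma \ref{lem:enc}(c) shows that the image is $R$-valid.

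It remains to restore the invariant. For $m\ge n_i$, let the new advice $J_m$ list the tips of the open instances of rank at most $h(m)$ after each step in the processing of $m$. For $m<n_i$, let it be empty. Since $n_j\ge j$, its length is polynomial in $h(m)$.

Given the advice of rank at most $m$, a level $\ell$ variable of rank $m$ is a constant, a variable of $\zeta$, or an output bit of a solver of rank $m$. That solver's queries to open instances are answered by the advice, and its other queries have rank at most $m/2$. By recursion, the variable is computed by an $m$-tree of height $h(m)^{O(\log m)}$. Substituting these trees into the advice-free trees for the oracle bits gives (I1) at level $D_i$, with order $s_i$.

Finally, consider any candidate $J$ for the whole advice up to rank $m$. Simulate the solvers using $J$, with arbitrary fixed replies where $J$ is malformed. Whether a given solver has queried a given slot by a given step is decided by an $(m/2)$-tree of height $h(m)^{O(\log m)}$, using no advice. The candidate is correct exactly when, at every step, each claimed tip has been queried by no solver and each smaller slot has been queried by some solver. To see sufficiency, consider the first incorrect entry: the simulated queries up to and including that step are the true ones.

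This condition is a conjunction of disjunctions of trees. Taking a disjunction over candidates represents each bit of $J_m$ by an $(m/2)$-formula of depth $3$ and width quasipolynomial in $h(m)$. This is what (I2) requires at the start of stage $i+1$.

\step{The limit}
For $i\ge R$, there are no level $D_i$ variables of rank at most $R$. Thus every $D_i$-assignment is $R$-valid, and by (M1) they all give the same oracle bits of rank at most $R$. These bits do not change as $i$ grows, and they define $A$. By (M2), $A$ satisfies every $\Phi_{i,m}$, and its decoded answers are the outputs of the solvers. By (S), they pass all their tests. For computable data, each bit of $A$ is found by running finitely many stages on finitely many ranks. This proves Lemma \ref{lem:oracle}(b).\qed

\section{The switching lemma}

We first prove a version for independent blocks. We then reduce Lemma \ref{lem:switch} to it by cutting each edge at a random step.

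Partition a finite set of boolean variables into blocks. Independently for each block, choose three mutually independent objects:
\begin{itemize}
\item a tuple $(Y_1,\dots,Y_r,Z_1,\dots,Z_r)$ of assignments to the block such that, for each $a$ and each variable $x$,
\[\Pr[Z_a(x)\ne Y_a(x)\mid Y_1,\dots,Y_r]\le\frac1{2w};\]
\item a uniform index $c\in\{1,\dots,r\}$;
\item a \emph{mark}, present with probability at most $q\le1/2$.
\end{itemize}
An unmarked block receives the assignment $Z_c$. A marked block receives $Y_a$, where $a\in\{1,\dots,r\}$ is a free input for that block.

\begin{lemma}\label{lem:blocks}
Let $F$ be a DNF of width $w$. With probability at least $1-(16r^2wq)^s$, $F$ is computed by an $r$-ary decision tree of height less than $s$ which queries the inputs of marked blocks.
\end{lemma}

\begin{proof}
Given replies for some marked blocks, call a term \emph{alive} if some choice of the remaining inputs satisfies it. This condition can be checked separately in each block. The canonical tree takes the first alive term, queries all its marked blocks not yet queried, and repeats. It outputs $0$ if no term is alive, and $1$ if the first alive term has no block left to query.

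Suppose that its height is at least $s$. Take the first path with at least $s$ queries, and truncate it after $s$ queries. Let $C_1,\dots,C_k$ be the terms considered on it, and let $\mathcal B_j$ be the set of blocks queried for $C_j$. For $B\in\mathcal B_j$, let $a(B)$ be the least $a$ such that $Y_a$ satisfies the literals of $C_j$ in $B$.

Call the outcome \emph{tame} if $Z_{a(B)}$ also satisfies these literals, for each of the $s$ blocks. The path does not depend on the $Z$'s of marked blocks. So, conditional on height at least $s$, the outcome is tame with probability at least $2^{-s}$.

Modify a tame outcome by unmarking the $s$ blocks and setting their indices $c$ to $a(B)$. This multiplies its probability by at least $(2q)^{-s}$. We show how to undo the modification with a short hint, restoring one block at a time.

Suppose that the blocks in $\mathcal B_1,\dots,\mathcal B_{j-1}$, and possibly some others, have been restored. Suppose also that the replies for just $\mathcal B_1,\dots,\mathcal B_{j-1}$ have been put in force. The term $C_j$ is alive, by tameness and because it mentions no block of a later $\mathcal B_{j'}$. Any earlier alive term must mention an unrestored block, since it was dead at this point of the original path. Let $C$ be the first alive term.
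\begin{itemize}
\item If $C$ mentions an unrestored block, the hint gives the position in $C$ of one of its variables, its original index, and its reply on the path. Restore the block and save the reply.
\item Otherwise $C=C_j$ and all of $\mathcal B_j$ is restored. The hint says so. Put in force the saved replies for the marked blocks of $C$, and pass to $j+1$.
\end{itemize}
Stop when $s$ blocks have been restored. There are $s$ moves of the first kind and at most $s$ of the second, so there are at most $(4wr^2)^s$ hints. For each hint the modification is injective. The probability of height at least $s$ is therefore at most $2^s(2q)^s(4wr^2)^s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:switch}]
Independently of the seeds, choose one step of each edge uniformly at random and call it \emph{cut}. Let $F'$ be $F$ with all terms deleted that mention the shift of a cut step.

\step{Fixed cuts}
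We show that, for any fixed cuts, $F'$ has a decision tree of height less than $4s$ with probability at least $1-2^{-s}$.

The cuts split the points into \emph{regions}. Each region contains exactly one site or leaf, and at most $4\cdot2^m$ points. Every variable of $F'$ belongs to one region, and the parts of the seed in different regions are independent. In a region containing a left leaf, condition on its whole part of the seed. Its variables become constants, since $\eta$ is $0$ on its edge.

In any other region $P$, put $\tau=\min_{p\in P}T_p$ and condition on the offsets $d_p=T_p-\tau$. This fixes the shifts inside $P$. Now $\tau$ is geometric with parameter
\[q_P=1-(1-\lambda)^{|P|}\le4\cdot2^{-m}.\]
For each integer $\sigma$, form a block from the variables of the cells $(e,p,\sigma+d_p,b)$ and of the label $a(p,\sigma+d_p)$, for $p\in P$, whenever these exist. Only finitely many blocks contain variables. Mark each $\sigma\ge0$ independently with probability $q_P$. We may take $\tau$ to be the least marked $\sigma$.

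Define the assignments to a block from its part of the seed. Let $Y_1,\dots,Y_{16}$ be its contents when $\sigma=\tau$, for the $16$ values of $\eta$ on the four edges at the site. For a leaf, use only the first of the four bits. Let $Y_{17}$ be its contents when $\sigma\ne\tau$: every cell has one uniformly placed true variable, and the label is uniform.

For $a\le16$, obtain $Z_a$ from $Y_a$ by filling each empty cell at a fresh uniform position. Let $Z_{17}=Y_{17}$. Given all the $Y$'s, any one variable changes with probability at most $2^{-m}\le1/(2w)$. For uniform $c$, the assignment $Z_c$ has the same distribution as $Y_{17}$.

We therefore obtain the correct distribution on functions of $\eta$ as follows. Give $Z_c$ to each unmarked block. Give the least marked block in each region the $Y_a$ selected by $\eta$, and give $Y_{17}$ to the other marked blocks. Lemma \ref{lem:blocks} applies with $r=17$ and $q=2^{-14}/w$, for which $16r^2wq<1/2$. A query to a block is answered by reading at most four bits of $\eta$. This proves the assertion about $F'$.

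\step{Removing the cuts}
We use block sensitivity \cite{nisan}. Call the seeds \emph{bad} if there are $\eta$ with $F(\eta)=0$ and $8s$ disjoint sets of bits, each of which makes $F$ true when flipped. For bad seeds, choose a term witnessing each of these $8s$ changes.

A fixed term is deleted with probability at most $1/4$, since it mentions at most $w$ steps. By Markov's inequality, at least $4s$ of the chosen witnesses survive with probability at least $1/2$ over the cuts. Also $F'(\eta)=0$, because deleting terms cannot make a DNF true. In this event, every decision tree for $F'$ must query a bit from each of $4s$ disjoint sets on input $\eta$. Comparing with the bound for fixed cuts, the seeds are bad with probability at most $2^{1-s}$.

Suppose that the seeds are not bad. As a function of $\eta$, $F$ is a DNF of width $w$, so every $1$-input has a certificate of size at most $w$. At a $0$-input, each minimal set whose flipping makes $F$ true has size at most $w$. The union of a maximal disjoint family of such sets is a certificate, of size at most $8sw$. A boolean function whose $0$-inputs and $1$-inputs have certificates of sizes at most $c_0$ and $c_1$ has a decision tree of height at most $c_0c_1$; see \cite{bw}. This gives the bound $8w^2s$.
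\end{proof}

\section{Concluding remarks}

We have not answered $(\star)$. Theorem \ref{thm:main} limits the ways in which the expected answer could be proved: an argument for it must fail for some consistent extension of $\ido(\alpha)$ by one $\Pi_1(\alpha)$ sentence. In particular, it cannot rely only on properties that $\ido$ shares with all such extensions, such as having a recursive axiomatization or being finitely axiomatized over bounded induction.

Likewise, $(\spadesuit)$ has no relativizing refutation. By Theorem \ref{thm:rates}, when its time bounds are non-increasing fractional iterates of $2^n$, relativizing arguments impose no restrictions on them beyond the two obtained from diagonalization and padding. Whether $(\spadesuit)$ can be refuted without an oracle remains open.

\end{document}
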